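\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{A short proof of the expansion of the Bergman kernel\\
for weakly pseudoconvex tube domains in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kamimoto's two-variable expansion of the
Bergman kernel for convex tube domains of finite type in $\C^2$.
The stationary phase expansions and remainder estimates of the
original proof are replaced by a single fact: a certain explicit
integral depends smoothly on three parameters. The argument removes a
hypothesis and sharpens the conclusion. It also corrects the
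statement: the expansion variable given by Kamimoto is right for
symmetric domains, and in general its square root is needed.
The Szeg\H{o} kernel is treated in the same way.

\medskip\noindent
{\it Math Subject Classification.} 32A25, 32A07, 32T25.
\end{abstract}

\section{Introduction}

Our aim is to prove, by elementary means, the expansion of the Bergman
kernel which J. Kamimoto \cite{kam} found for a class of weakly
pseudoconvex tube domains in $\C^2$.

For a domain $\Omega\subset\C^n$, the {\it Bergman kernel} $K(z,w)$ is
the reproducing kernel of the space of square integrable holomorphic
functions on $\Omega$. We write $K(z)=K(z,z)$. When $\Omega$ is
smooth, bounded and strictly pseudoconvex, with defining function
$d>0$, C. Fefferman \cite{fef} proved that
\begin{equation}\label{fef}
K=\varphi\,d^{-n-1}+\psi\log d,\qquad
\varphi,\psi\in C^\infty(\overline\Omega).
\end{equation}
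Another proof is due to L. Boutet de Monvel and J. Sj\"ostrand
\cite{bos}.

A point of type $2m>2$ is harder, because strictly pseudoconvex points
accumulate there and two kinds of singularity meet. For tube domains
Kamimoto \cite{kam} separated them by a real blowing-up, and expanded
$K$ in a radial and an angular variable. He later treated tubes of
higher dimension \cite{kam2}. For general pseudoconvex domains of
finite type in $\C^2$, C.-Y. Hsiao and N. Savale \cite{hs} obtained an
expansion along transversal paths by constructing a parametrix, and
N. Savale and M. Xiao \cite{sx} reached critically tangent paths.
Along such paths the angular variable stays away from zero, so these
two results do not contain Kamimoto's.

The kernel of a tube domain in $\C^2$ is given by three nested
integrals. In \cite{kam} the integrand is expanded around the model
$y>x^{2m}$. Stationary phase is applied to the innermost integral,
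then to the middle one, and once more, with a moving critical point,
to the remainders. Our main idea is not to expand the two inner
integrals at all. We center them at the point where $K$ is evaluated.
Together they then form one quasihomogeneous function $\beta(a,b,R)$,
which is smooth for $(a,b)\ne(0,0)$ by differentiation under the
integral sign. Smoothness at $b=0$ accounts for the strictly
pseudoconvex points, and smoothness at $R=0$ for the weakly
pseudoconvex point. One calculus lemma, used twice, takes care of the
outer integral.

We keep from \cite{kam} the blowing-up, the use of the integral
representation, the point at which the outer integral is divided, and
the idea of localizing by dividing the dual cone. For Reinhardt
domains such a localization goes back to \cite{boc,nak}. Deriving
Bergman kernel expansions from smooth dependence on a scaling
parameter is a known method for line bundles \cite{dlm,ms}; see
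\cite{chi} for recent work on rescaling at degenerate points. The
calculus lemma is the simplest case of Melrose's push-forward theorem
and of the singular asymptotics lemma of Br\"uning and Seeley (see
\cite{gg}). We prove it directly. The only fact about Bergman kernels
that we quote is the classical formula (\ref{tube}).

Section 2 states the results and compares them with \cite{kam}.
Section 3 recalls the integral representation, Section 4 studies
$\beta$, and Section 5 contains the localization. The results are
proved in Section 6, and Section 7 deals with the Szeg\H{o} kernel.

\section{Statement of main result}

Let $f\in C^\infty(\R)$ and an integer $m\ge2$ be such that
\begin{equation}\label{hyp}
f''\ge0\ \text{ on }\R,\qquad
f(x)=x^{2m}g(x)\ \text{ near }0,\qquad g(0)>0,
\end{equation}
with $g$ smooth. Put $\omega_f=\{(x,y);\,y>f(x)\}$, and let $K$ be the
Bergman kernel of $\Omega_f=\R^2+i\omega_f$. It depends only on
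$(x,y)=({\rm Im}\,z_1,{\rm Im}\,z_2)$. The boundary points over
$O=(0,0)$ are of type $2m$.

The function $s(x)=({\rm sgn}\,x)f(x)^{1/2m}$ equals $xg(x)^{1/2m}$
near $0$, and by convexity it is a diffeomorphism of $\R$. Its inverse
has the form $x=sH(s)$ with $H$ smooth and positive. We use the
variables
\begin{equation}\label{var}
\xi=y^{1/2m},\qquad t=\frac{s(x)}{\xi},\qquad
r=1-t^{2m}=1-\frac{f(x)}{y}.
\end{equation}
Then $\omega_f=\{|t|<1,\ \xi>0\}$, and
\begin{equation}\label{down}
x=t\xi H(t\xi),\qquad y=\xi^{2m}.
\end{equation}
Let $\E$ be the space of functions $\varphi\in C^\infty([-1,1]^2)$
with $\varphi(-t,-\xi)=\varphi(t,\xi)$. It contains $x$, $y$ and $r$.

\begin{thm}\label{main}
There are $\varphi,\psi,\theta\in\E$ and $\varepsilon>0$ such that
\begin{equation}\label{exp}
K=\frac1{\xi^{4m+2}}
\left(\frac{\varphi(t,\xi)}{r^3}+\psi(t,\xi)\log r\right)
+\theta(t,\xi)\log\xi
\end{equation}
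for $|t|<1$, $0<\xi<\varepsilon$. Moreover $\varphi(t,0)>0$ for
$|t|\le1$, and $\psi=0$ where $r\ge1/3$.
\end{thm}

The coordinates of \cite{kam} are $\tau=\chi(r)$ and $\varrho=y$.
Here $\chi$ is smooth on $[0,1)$ with $\chi'\ge1/2$, $\chi(r)=r$ on
$[0,1/3]$, and $\chi(r)=1-(1-r)^{1/2m}$ on $[1-3^{-2m},1]$. The two
points $(\pm t,\xi)$ have the same coordinates $(\tau,\varrho)$.
Taylor's formula turns Theorem \ref{main} into the following
statement.

\begin{thm}\label{kam}
Suppose that either
\begin{itemize}
\item[\rm(a)] $f$ is even and $\eta=\varrho^{1/m}$, or
\item[\rm(b)] $f$ is arbitrary, $\eta=\varrho^{1/2m}$, and we restrict
to one of the halves $\pm x\ge0$.
\end{itemize}
Then near $O$
\begin{equation}\label{k1}
K=\frac{\Phi(\tau,\eta)}{\varrho^{2+1/m}}
+\tilde\Phi(\tau,\eta)\log\varrho^{1/m},
\end{equation}
with $\Phi\in C^\infty((0,1]\times[0,\varepsilon))$ and
$\tilde\Phi\in C^\infty([0,1]\times[0,\varepsilon))$. There are
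$\varphi_\mu,\psi_\mu\in C^\infty([0,1])$, with $\varphi_0>0$ on
$[0,1]$, such that for every $N\ge0$
\begin{equation}\label{k2}
\left|\Phi(\tau,\eta)-\sum_{\mu=0}^N
\left(\frac{\varphi_\mu(\tau)}{\tau^3}+\psi_\mu(\tau)\log\tau\right)
\eta^\mu\right|\le C_N\frac{\eta^{N+1}}{\tau^3}
\end{equation}
on $(0,1]\times[0,\varepsilon)$. For arbitrary $f$, the conclusion of
case {\rm(a)} holds for the mean of $K$ over the two points
$(\pm t,\xi)$.
\end{thm}

We compare this with \cite[Theorem 2.1]{kam}. That theorem assumes in
addition that $xg'(x)\le0$. It asserts (\ref{k1}) and (\ref{k2}) with
$\eta=\varrho^{1/m}$, with a pole $\tau^{-3-2\mu}$ in the $\mu$th
coefficient, and with the error bound
$C_N(\tau-\alpha\xi)^{-4-2N}\xi^{2N+1}$ on $\{\tau>\alpha\xi\}$ for
some $\alpha>0$. Case (a) implies all of this, for every $\alpha>0$:
replace $\varphi_\mu$ by $\tau^{2\mu}\varphi_\mu$, and use
$0<\tau-\alpha\xi\le\tau\le1$.

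Evenness of $f$ is not assumed in \cite{kam}. The computation in
\cite[\S6.2]{kam} leads to an expansion in powers of $\xi$, with poles
$\tau^{-3-\mu}$ and error $C_N(\tau-\alpha\xi)^{-4-N}\xi^{N+1}$, and
case (b) implies that expansion in the same way. The odd powers are
then discarded on the ground that $K$ is even in $\xi$. The true
symmetry, however, is $(t,\xi)\mapsto(-t,-\xi)$, and the distinction
between (a) and (b) cannot be avoided.

\begin{proposition}\label{sharp}
{\rm(i)} If $K$ is a function of $(\tau,\varrho)$ near $O$, then $f$
is even.

{\rm(ii)} If {\rm(\ref{k1})} holds with $\eta=\varrho^{1/m}$ on at
least one of the halves $\pm x\ge0$, then the Taylor series of $f$ at
$0$ is even.
\end{proposition}

Thus the statement printed in \cite{kam} is true exactly when $f$ is
even. For $g(x)=1-x^2+x^3$, which satisfies $xg'(x)\le0$ near $0$, it
fails even on each half separately.

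\medskip
{\it Remark.} A second blowing-up, at $(\tau,\varrho)=(0,0)$, is
proposed in \cite[\S2, Remark 3]{kam} in order to complete the
expansion. By Theorem \ref{main} the first one is already enough.

\medskip
{\it Notation.} The letters $c,C$ denote positive constants which may
change from line to line. Smoothness on a closed box means smoothness
up to the boundary. We put $1/\infty=0$.

\section{Integral representation}

Let $\omega\subset\R^n$ be a convex domain containing no line. The
Bergman kernel of $\R^n+i\omega$ is
\begin{equation}\label{tube}
K(z)=\frac1{(4\pi)^n}\int_{\R^n}e^{-\zeta\cdot{\rm Im}\,z}
\left(\int_\omega e^{-\zeta\cdot Y}dY\right)^{-1}d\zeta .
\end{equation}
This is a classical consequence of Plancherel's theorem in
${\rm Re}\,z$; see \cite{sai}, and \cite{kor} for cones. It is also
the starting point of \cite{kam}. Take $\omega=\omega_f$ and
$\zeta=(-v,\lambda)$. The inner integral is infinite for
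$\lambda\le0$, and we get
\begin{equation}\label{rep}
K=\frac1{(4\pi)^2}\int_0^\infty\!\!\int_{\R}
\frac{\lambda\,e^{xv-y\lambda}}{D(v,\lambda)}\,dv\,d\lambda,\qquad
D(v,\lambda)=\int_{\R}e^{vw-\lambda f(w)}dw.
\end{equation}
We denote by $\bar K$ the part of this integral where $\lambda\ge1$.

\section{Analysis on a model family}

Fix a positive function $G\in C^\infty(\R)$ which is constant outside
a compact set. For $(a,b,R)\in\R^3$ with $(a,b)\ne(0,0)$, define $p$
by
\[
p''(w)=(a+bw)^{2m-2}\,G\bigl(R(a+bw)\bigr),\qquad p(0)=p'(0)=0,
\]
and set
\begin{equation}\label{beta}
Z(v)=\int_{\R}e^{vw-p(w)}dw,\qquad
\beta(a,b,R)=\int_{\R}\frac{dv}{Z(v)}.
\end{equation}
This family contains the quadratic model ($b=0$) and the model of
type $2m$ ($R=0$, $b\ne0$).

\begin{proposition}\label{model}
The function $\beta$ is smooth and positive on $\{(a,b)\ne(0,0)\}$,
and
\begin{align}
\beta(a,b,R)&=k^{2m-2}\beta(a/k,\,b/k^m,\,kR)\qquad(k>0),\label{hom}\\
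\beta(a,b,R)&=\beta(a,-b,R)=\beta(-a,b,-R),\label{sym}\\
\beta(a,0,R)&=a^{2m-2}G(Ra).\label{gauss}
\end{align}
\end{proposition}

\begin{proof}
Let $(a,b,R)$ range over a compact subset of $\{(a,b)\ne(0,0)\}$, and
let $\partial^\alpha$ denote a derivative in these parameters. We have
\[
p(w)=w^2\int_0^1(1-s)(a+sbw)^{2m-2}G\bigl(R(a+sbw)\bigr)\,ds .
\]
Without the factor $G\ge c$, the integral is a positive definite form
of degree $2m-2$ in $(a,bw)$. Hence there is $c_0>0$ with
$p(w)\ge c_0w^2$ for $|w|\ge1$. All derivatives of $G$ are bounded, so
\[
|\partial^\alpha e^{-p(w)}|\le C(1+|w|)^Ne^{-p(w)}
\]
for some $N=N(\alpha)$. In particular $Z$ is smooth in the parameters.

Integration over $[1,2]$ or $[-2,-1]$, according to the sign of $v$,
gives $Z(v)\ge ce^{|v|}$. Put $W=1+(1+|v|)/c_0$. For $|w|\ge W$ we
have $vw-p(w)\le-|w|$. Dividing the integral at $|w|=W$, we obtain
\[
|\partial^\alpha Z|\le C(1+W)^NZ+C\le C(1+|v|)^NZ .
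\]
Now $\partial^\alpha(1/Z)$ is $1/Z$ times a polynomial in the
quotients $\partial^\gamma Z/Z$. It is therefore
$O((1+|v|)^{N'}e^{-|v|})$ for some $N'$, and $\beta$ is smooth.

Replacing $p(w)$ by $p(\delta w)$, $\delta\ne0$, changes $Z(v)$ into
$|\delta|^{-1}Z(v/\delta)$, and so multiplies $\beta$ by $\delta^2$.
For $\delta=k^{1-m}$ the new parameters are $(a/k,b/k^m,kR)$, and for
$\delta=-1$ they are $(a,-b,R)$. Also $(a,b,R)$ and $(-a,-b,-R)$
define the same $p$. This proves (\ref{hom}) and (\ref{sym}). Finally,
if $p=qw^2/2$, then $Z=(2\pi/q)^{1/2}e^{v^2/2q}$ and $\int dv/Z=q$,
which gives (\ref{gauss}).
\end{proof}

\section{Localization lemma}

Let $f_1,f_2$ satisfy (\ref{hyp}) and agree on an interval
$[-\delta,\delta]$. We write $D_j,K_j,\bar K_j$ for the functions of
Section 3 belonging to $f_j$.

\begin{lemma}\label{loc}
$K_1-\bar K_2$ extends smoothly to a neighborhood of $O$ in $\R^2$.
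\end{lemma}

\begin{proof}
It suffices to prove that
\begin{equation}\label{decay}
\left|\frac1{D_1}-\frac{\mathbf 1_{\{\lambda\ge1\}}}{D_2}\right|
\le Ce^{-c(|v|+\lambda)},
\end{equation}
for then the difference of the integrals (\ref{rep}) can be
differentiated freely when $|x|,|y|<c$.

By convexity there is $\kappa>0$ with $f_j(w)\ge2\kappa|w|$ for
$|w|\ge\delta$. Since $f_j'(0)=0$, there is $\gamma\in(0,\delta/2]$
with $f_j\le\kappa\gamma/2$ on $[-2\gamma,2\gamma]$. Integration over
$[\gamma,2\gamma]$ or $[-2\gamma,-\gamma]$ gives
\[
D_j(v,\lambda)\ge\gamma\,e^{\gamma(|v|-\kappa\lambda/2)}.
\]
This proves (\ref{decay}) if $\lambda<1$ or $|v|\ge\kappa\lambda$. In
the remaining region both $D_j$ are finite, and
\[
|D_1-D_2|\le\int_{|w|\ge\delta}e^{-\kappa\lambda|w|}dw
\le Ce^{-\kappa\delta\lambda},\qquad
D_1D_2\ge\gamma^2e^{-\kappa\delta\lambda/2}.
\]
Thus $|1/D_1-1/D_2|\le Ce^{-\kappa\delta\lambda/2}$ there, and
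(\ref{decay}) follows because $|v|\le\kappa\lambda$.
\end{proof}

\section{Proof of the main result}

\subsection{Localization}

Near $0$ the function $f''(x)/x^{2m-2}$ is smooth and positive. Choose
$G$ as in Section 4 which agrees with it near $0$, and define
$\tilde f$ by $\tilde f''=x^{2m-2}G$, $\tilde f(0)=\tilde f'(0)=0$.
Then $\tilde f$ satisfies (\ref{hyp}), equals $f$ near $0$, and gives
the same coordinates $(t,\xi)$ for small $\xi$.

Apply Lemma \ref{loc} to $f$ and $\tilde f$. By (\ref{down}), the
smooth difference agrees for small $\xi$ with some $E\in\E$. We can
absorb it in (\ref{exp}) by adding $\xi^{4m+2}r^3E$ to $\varphi$,
which changes neither $\varphi(t,0)$ nor $\varphi(\pm1,\xi)$. In
proving Theorem \ref{main} we may therefore assume that
$f''=x^{2m-2}G$ on $\R$, and replace $K$ by $\bar K$.

\subsection{Reduction of Theorem \ref{main} to two propositions}

For the parameters $(a,b,R)=(x,\lambda^{-1/2},1)$ we have
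\[
p(w)=\lambda f(x+\lambda^{-1/2}w)-\lambda f(x)-\lambda^{1/2}f'(x)w .
\]
Substituting $x+\lambda^{-1/2}w$ for $w$ in $D$, we find
\[
D(v,\lambda)=\lambda^{-1/2}e^{xv-\lambda f(x)}
Z\bigl(\lambda^{-1/2}v-\lambda^{1/2}f'(x)\bigr).
\]
Since $y-f(x)=ry$, it follows that
\begin{equation}\label{one}
(4\pi)^2\bar K=\int_1^\infty e^{-ry\lambda}\,\lambda^2\,
\beta(x,\lambda^{-1/2},1)\,d\lambda .
\end{equation}

Let $0<\xi<1$, and divide this integral at $\lambda=1/y$. For
$\lambda\ge1/y$ put $\lambda=\sigma/y$ and use (\ref{hom}) with
$k=\xi$. For $\lambda\le1/y$ put $\lambda=h^{-2m}$ and use (\ref{hom})
with $k=h$. In view of (\ref{down}), the result is
\begin{equation}\label{split}
(4\pi)^2\xi^{4m+2}\bar K=J_1+J_2,
\end{equation}
where
\begin{align}
J_1&=\int_1^\infty e^{-r\sigma}\sigma^2\,
\beta\bigl(tH(t\xi),\sigma^{-1/2},\xi\bigr)\,d\sigma,\label{J1}\\
J_2&=\int_\xi^1\Bigl(\frac\xi h\Bigr)^{4m+2}
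V\Bigl(t,\frac\xi h,h\Bigr)\frac{dh}h,\label{J2}\\
V(t,u,h)&=2m\,e^{-ru^{2m}}\beta\bigl(tuH(tuh),1,h\bigr).\nonumber
\end{align}

\begin{proposition}\label{p1}
$J_1=A_1r^{-3}+B_1\log r$ with $A_1,B_1\in\E$, where $A_1>0$, and
$B_1=0$ for $r\ge1/3$. At $t=\pm1$ we have
$\xi^{2m-2}A_1=2f''(x)$.
\end{proposition}

\begin{proposition}\label{p2}
$J_2=A_2+\xi^{4m+2}B_2\log\xi$ with $A_2,B_2\in\E$.
\end{proposition}

These are proved in \S6.4 and \S6.5. By (\ref{split}) they give
(\ref{exp}) with
\[
(4\pi)^2(\varphi,\psi,\theta)=(A_1+r^3A_2,\ B_1,\ B_2).
\]
Since $A_2(t,0)=\lim_{\xi\to0}J_2\ge0$, we have $\varphi(t,0)>0$. This
proves Theorem \ref{main}. \qed

\subsection{Two lemmas from calculus}

In both lemmas the functions may depend on further parameters in a
compact box, and smoothness is meant jointly in all variables. We use
the fact that a smooth function on the interior of a box, all of whose
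derivatives are bounded, is smooth up to the boundary.

For $F\in C^\infty([0,1]^2)$, with variables $(u,h)$, set
\[
I[F](\rho)=\int_\rho^1F\Bigl(\frac\rho h,h\Bigr)\frac{dh}h,
\qquad 0<\rho\le1 .
\]

\begin{lemma}\label{log}
$I[F]=A+B\log\rho$ with $A,B\in C^\infty([0,1])$. If $F$ is divisible
by $u^n$, then $B$ is divisible by $\rho^n$.
\end{lemma}

\begin{proof}
Write $F=F(0,0)+uP(u)+hQ(h)+uhF_1(u,h)$ with $P,Q,F_1$ smooth. Since
$uh=\rho$ in the integral,
\[
I[F]=-F(0,0)\log\rho+\int_\rho^1\bigl(P(h)+Q(h)\bigr)dh+\rho\,I[F_1].
\]
Repeating this step, with $F_0=F$, we get for every $N$
\[
I[F]=-\sum_{j<N}F_j(0,0)\rho^j\log\rho+(\text{a smooth function})
+\rho^NI[F_N].
\]
Here $F_j(0,0)$ is the Taylor coefficient of $u^jh^j$ in $F$, so it
vanishes for $j<n$ if $u^n$ divides $F$. By Borel's theorem there is a
smooth $B$ with Taylor series $-\sum_jF_j(0,0)\rho^j$ at $\rho=0$.

For every smooth $F$ we have $|I[F]|\le C|\log\rho|$ and
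$\rho\,\partial_\rho I[F]=I[u\,\partial_uF]-F(1,\rho)$, while
derivatives in the parameters commute with $I$. Hence the derivatives
of order less than $N$ of $\rho^NI[F_N]$ are bounded. The same is true
of $(B+\sum_{j<N}F_j(0,0)\rho^j)\log\rho$, and therefore of
$A=I[F]-B\log\rho$. As $N$ is arbitrary, $A$ is smooth.
\end{proof}

\begin{lemma}[Whitney \cite{whi}]\label{even}
If $E\in C^\infty([-1,1])$ is even, then $E(\sqrt h)$ is smooth on
$[0,1]$.
\end{lemma}

\begin{proof}
Its derivative is $E_1(\sqrt h)$, where $E_1(u)=E'(u)/(2u)$ is again
smooth and even. By induction all derivatives are bounded.
\end{proof}

\subsection{Proof of Proposition \ref{p1}}

We consider (\ref{J1}) for $|t|<1$ and $|\xi|\le1$.

First let $a,R$ be bounded and $0<b\le1$. Differentiate (\ref{hom})
with $k$ fixed, and then put $k=\max(|a|,b^{1/m})$. The point
$(a/k,b/k^m,kR)$ stays in a compact subset of the domain of $\beta$,
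so
\[
|\partial_a^i\partial_R^j\beta(a,b,R)|\le Ck^{2m-2-i+j}\le Cb^{-i/m}.
\]
Thus each $(t,\xi)$-derivative of the integrand in (\ref{J1}) is at
most $Ce^{-r\sigma}$ times a power of $\sigma$. Consequently $J_1$ is
smooth and positive for $|t|<1$. By (\ref{sym}) it is invariant under
$(t,\xi)\mapsto(-t,-\xi)$.

Next consider the two rectangles in $[-1,1]^2$ where $r\le1/3$. There
$t\ne0$, so
\[
T(h)=\beta\bigl(tH(t\xi),\sqrt h,\xi\bigr),\qquad 0\le h\le1,
\]
is smooth in $(t,\xi,h)$ by Proposition \ref{model} and Lemma
\ref{even}. For an independent variable $\rho\in(0,1]$ we have
\begin{align*}
\rho^3\int_1^\infty e^{-\rho\sigma}\sigma^2T(1/\sigma)\,d\sigma
&=\int_\rho^\infty e^{-u}u^2T(\rho/u)\,du\\
&=I[u^3e^{-u}T(h)](\rho)+\int_1^\infty e^{-u}u^2T(\rho/u)\,du .
\end{align*}
The last integral is smooth for $\rho\in[0,1]$, and the whole
expression tends to $2T(0)$ as $\rho\to0$. Apply Lemma \ref{log} and
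put $\rho=r$. On the two rectangles this gives
\[
r^3J_1=A+r^3B\log r
\]
with $A,B$ smooth in $(t,\xi)$, and $A=2T(0)>0$ at $t=\pm1$. By
(\ref{gauss}) and (\ref{down}), $\xi^{2m-2}T(0)=f''(x)$.

It follows that $r^3J_1$ is continuous and positive on $[-1,1]^2$. Let
$B_1$ be $B$ times a cutoff function of $r$ which equals $1$ near
$r=0$. We take its support in $[0,1/3)$, and so small that
$|r^3B_1\log r|<\min r^3J_1$. Then $A_1=r^3J_1-r^3B_1\log r$ is smooth
and positive on $[-1,1]^2$, and equals $A$ near $t=\pm1$. Averaging
$A_1$ and $B_1$ over $(t,\xi)\mapsto(-t,-\xi)$ puts them in $\E$ and
preserves the other assertions. \qed

\subsection{Proof of Proposition \ref{p2}}

By Proposition \ref{model}, $V$ is smooth on $\R^3$ and
\[
V(t,-u,h)=V(t,u,-h)=V(-t,u,h).
\]
So the part of $V$ which is even in $t$ is even in each of $u,h$, and
the part which is odd in $t$ is odd in each of them. By Lemma
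\ref{even},
\[
V(t,u,h)=V_0(t,u^2,h^2)+uh\,V_1(t,u^2,h^2),
\]
where $V_j$ is smooth on $[-1,1]\times[0,1]^2$ and has parity $(-1)^j$
in $t$. Taking $h^2$ as the variable of integration in (\ref{J2}), we
obtain
\[
J_2=\frac12\sum_{j=0}^1\xi^j\,I[u^{2m+1}V_j](\xi^2).
\]
By Lemma \ref{log} the $j$th term has the form
\[
\xi^jA(t,\xi^2)+\xi^{4m+2}\,\xi^jB(t,\xi^2)\log\xi
\]
with $A,B$ smooth. We may replace $A$ and $B$ by their parts of parity
$(-1)^j$ in $t$. Then $\xi^jA(t,\xi^2)$ and $\xi^jB(t,\xi^2)$ belong
to $\E$. \qed

\subsection{Proof of Theorem \ref{kam}}

The map $|t|\mapsto\tau=\chi(1-t^{2m})$ is a diffeomorphism of
$[0,1]$: it equals $1-|t|$ for $|t|\le1/3$, and has negative
derivative elsewhere. Since $\tau=r$ for $r\le1/3$, the quotient
$\tau/r$ is a smooth positive function of $\tau$, and
$\psi\log r=\psi\log\tau$. Hence on either half (\ref{exp}) is
(\ref{k1}) with $\eta=\xi$ and
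\[
\Phi=\frac{(\tau/r)^3\varphi}{\tau^3}+\psi\log\tau,\qquad
\tilde\Phi=\frac\theta2 .
\]
Apply Taylor's formula in $\eta$ to $(\tau/r)^3\varphi$ and $\psi$.
As $|\log\tau|\le\tau^{-3}$, this gives (\ref{k2}), and $\varphi_0>0$.
Case (b) is proved.

Taking the mean of $K$ over $(\pm t,\xi)$ replaces
$\varphi,\psi,\theta$ by their even parts in $t$. These are also even
in $\xi$, by the definition of $\E$. By Lemma \ref{even} they are
smooth functions of $(\tau,\xi^2)$, and the same argument applies with
$\eta=\xi^2=\varrho^{1/m}$. If $f$ is even, then $K(-x,y)=K(x,y)$, so
$K$ equals this mean. \qed

\subsection{Proof of Proposition \ref{sharp}}

This subsection is not used in the proofs of the theorems. Put
$X(s)=sH(s)$, $L=f''\circ X$ and $M=f'\circ X$. By Proposition
\ref{p1},
\begin{equation}\label{edge}
8\pi^2\xi^{2m-2}\varphi(\pm1,\xi)=L(\pm\xi)
\qquad\text{for small }\xi\ge0 .
\end{equation}
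From $f(X(s))=s^{2m}$ we get
\[
MX'=2ms^{2m-1},\qquad (M^2)'=4ms^{2m-1}L .
\]
If $L$ is even near $0$, then so is $M^2$, and hence so is the
positive function $X'$. Thus $X$ is odd and $f$ is even near $0$. The
same reasoning applies to Taylor series at $0$.

(i) By hypothesis $K$ takes equal values at $(\pm t,\xi)$. Multiply
(\ref{exp}) by $r^3$ and let $t\to1$. By (\ref{edge}), $L$ is even
near $0$, and so is $f$. Therefore $K(x,y)=K(-x,y)$ on a nonempty open
set. Uniqueness of the Laplace transform in (\ref{rep}) gives
$D(v,\lambda)=D(-v,\lambda)$ almost everywhere. Fix $\lambda>0$ for
which this holds for almost all $v$. Since $D(\cdot,\lambda)$ is
finite near $0$, a second use of uniqueness shows that
$e^{-\lambda f}$ is even on $\R$.

(ii) Suppose the half is $x\ge0$; the other case is the same. For
fixed $t\in(0,1)$, the hypothesis gives an asymptotic expansion of
$\xi^{4m+2}K$ in the functions $\xi^j$ and $\xi^j\log\xi$ with $j$
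even. Comparison with (\ref{exp}) yields
\[
\partial_\xi^j\varphi(t,0)+r^3(\log r)\,\partial_\xi^j\psi(t,0)=0
\qquad\text{for odd }j .
\]
Let $t\to1$. By (\ref{edge}) the Taylor series of $L$ is even, and
hence so is that of $f$. \qed

\section{The Szeg\H{o} kernel}

Give $\partial\Omega_f$ the Lebesgue measure in
$(z_1,{\rm Re}\,z_2)$, and let $S(z)$ be the Szeg\H{o} kernel on the
diagonal. It is represented by (\ref{rep}) without the factor
$\lambda$ in the numerator (see \cite[\S7]{kam}).

\begin{thm}
Theorems {\rm\ref{main}} and {\rm\ref{kam}} hold for $S$, with
$\xi^{4m+2}$, $\varrho^{2+1/m}$, $r^3$, $\tau^3$ replaced by
$\xi^{2m+2}$, $\varrho^{1+1/m}$, $r^2$, $\tau^2$.
\end{thm}

\begin{proof}
The estimate (\ref{decay}) localizes $S$ as well. In (\ref{one}) the
factor $\lambda^2$ becomes $\lambda$. Accordingly $\sigma^2$ becomes
$\sigma$ in (\ref{J1}), and $4m+2$ becomes $2m+2$ in (\ref{split}) and
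(\ref{J2}). In \S6.4 we apply Lemma \ref{log} to $u^2e^{-u}T(h)$, and
the boundary value is $T(0)$. In \S6.5 we apply it to $u^{m+1}V_j$.
Nothing else changes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{boc} D. Boichu and G. Coeur\'e, Sur le noyau de Bergman des
domaines de Reinhardt, Invent. Math. 72 (1983), 131--152.

\bibitem{bos} L. Boutet de Monvel and J. Sj\"ostrand, Sur la
singularit\'e des noyaux de Bergman et de Szeg\H{o}, Ast\'erisque
34--35 (1976), 123--164.

\bibitem{chi} Y.-L. Chiang, Bergman kernel asymptotics for
semipositive line bundles near curvature-degenerate points,
arXiv:2609.24869.

\bibitem{dlm} X. Dai, K. Liu and X. Ma, On the asymptotic expansion of
Bergman kernel, J. Differential Geom. 72 (2006), 1--41.

\bibitem{fef} C. Fefferman, The Bergman kernel and biholomorphic
mappings of pseudoconvex domains, Invent. Math. 26 (1974), 1--65.

\bibitem{gg} D. Grieser and M. J. Gruber, Singular asymptotics lemma
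and push-forward theorem, arXiv:math/0009161.

\bibitem{hs} C.-Y. Hsiao and N. Savale, Bergman--Szeg\H{o} kernel
asymptotics in weakly pseudoconvex finite type cases,
arXiv:2009.07159.

\bibitem{kam} J. Kamimoto, Asymptotic expansion of the Bergman kernel
for weakly pseudoconvex tube domains in $\C^2$, Ann. Fac. Sci.
Toulouse Math. (6) 7 (1998), 51--85. Our references and comparisons
are to the version arXiv:math/9610201.

\bibitem{kam2} J. Kamimoto, The Bergman kernel on tube domains of
finite type, J. Math. Sci. Univ. Tokyo 13 (2006), 365--408.

\bibitem{kor} A. Kor\'anyi, The Bergman kernel function for tubes over
convex cones, Pacific J. Math. 12 (1962), 1355--1359.

\bibitem{ms} G. Marinescu and N. Savale, Bochner Laplacian and Bergman
kernel expansion of semipositive line bundles on a Riemann surface,
Math. Ann. 389 (2024).

\bibitem{nak} N. Nakazawa, Asymptotic expansion of the Bergman kernel
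for strictly pseudoconvex complete Reinhardt domains in $\C^2$, Osaka
J. Math. 31 (1994), 291--329.

\bibitem{sai} S. Saitoh, Fourier--Laplace transforms and the Bergman
spaces, Proc. Amer. Math. Soc. 102 (1988), 985--992.

\bibitem{sx} N. Savale and M. Xiao, K\"ahler--Einstein Bergman metrics
on pseudoconvex domains of dimension two, arXiv:2309.10595.

\bibitem{whi} H. Whitney, Differentiable even functions, Duke Math. J.
10 (1943), 159--160.

\end{thebibliography}

\end{document}
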